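\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{First passage times of general L\'evy processes:\\ a moving boundary can be replaced by its chord}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the probability that a L\'evy process stays below a moving boundary up to time $T$. Aurzada, Kramm and Savov showed that the boundaries $1\pm t^\gamma$, $\gamma<1/2$, do not change its polynomial order, provided that such an order exists. We prove that, for every L\'evy process that is not a subordinator and under Uchiyama's integral test, this probability is comparable to that of staying below the chord of the boundary. Nothing is assumed about moments, tails or the rate of decay. For monotone, asymptotically flat boundaries the ratio converges, except for lattice processes with exponential decay, where convergence can fail. Under polynomial decay, the error $T^{o(1)}$ of Aurzada, Kramm and Savov becomes a convergent factor. We also determine the critical value of $\gamma$ for every positive survival exponent.
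\end{abstract}

\section{Introduction}
\subsection{Statement of the problem and summary of results}

Given a real L\'evy process $(X(t))_{t\ge0}$ and a moving boundary $f:\RR_+\to\RR$, the one-sided exit problem asks for the rate of decay of
\[
p_f(T):=\PP(X(t)\le f(t),\ 0\le t\le T),\qquad T\to\infty .
\]
We write $p(T)$ in the case $f\equiv1$. If
\begin{equation}\label{assum}
p(T)=T^{-\delta+o(1)}\quad\text{for some }\delta\in(0,\infty),
\end{equation}
then $\delta$ is the \emph{survival exponent}. Below, $a\approx b$ means that $a/b$ is eventually bounded away from $0$ and $\infty$, and $a\sim b$ means that $a/b\to1$.

For Brownian motion and regular $f$, Uchiyama \cite{Uch} (see also \cite{Nov}) proved that $p_f(T)\approx T^{-1/2}$ if and only if $\int_1^\infty|f(t)|t^{-3/2}dt<\infty$. Bramson \cite{Bra} showed that a barrier for the Brownian bridge may be replaced by a straight line if the two differ by a power $\gamma<1/2$ of the distance to the endpoints.

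For L\'evy processes and random walks, exact asymptotics were obtained in \cite{GN,WD} under Spitzer's condition, and in \cite{DSW1,DSW2} for walks attracted to Brownian motion or to a stable law. The last two papers allow all boundaries of smaller order than the norming sequence. Processes with a drift are treated in \cite{DS}, for constant boundaries and under regularity conditions. Aurzada, Kramm and Savov \cite{AKS} assumed only (\ref{assum}) and the presence of jumps of suitable sign. They proved $p_f(T)=T^{-\delta+o(1)}$ for monotone $f$ with $\int_1^\infty f'(t)^2dt<\infty$, in particular for $f(t)=1\pm t^\gamma$ with $\gamma<1/2$. Their method gives only the polynomial order, and they asked for the optimal $\gamma$.

Without (\ref{assum}), a constant boundary is the wrong object to compare with. For Brownian motion with drift $\mu>0$ and $f(t)=1\pm t^\gamma$, $\gamma<1/2$, one has $p_f(T)/p(T)\approx e^{\pm\mu T^\gamma}$. We show that the right object is the \emph{chord}
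\[
\bar f_T(t):=f(0)+c_Tt,\qquad c_T:=\frac{f(T)-f(0)}{T}.
\]
Note that $p_{\bar f_T}(T)$ is a constant boundary probability for the L\'evy process $X(t)-c_Tt$, so classical fluctuation theory applies to it. For $f(t)=1\pm t^\gamma$, our results read as follows.
\begin{itemize}
\item If $\gamma<1/2$, then $p_f(T)\approx p_{\bar f_T}(T)$ whatever the rate of decay, provided that $p_f$ does not vanish. The ratio converges outside one exceptional case.
\item If $\gamma<1/2$ and (\ref{assum}) holds, then $p_f(T)\sim C_f\,p(T)$. This is true for every $\delta>0$, and $p$ need not be regularly varying.
\item Under (\ref{assum}), the exponent is preserved for $\gamma<\gamma^*$ and not for $\gamma>\gamma^*$, where $\gamma^*$ is explicit in the triplet and is the same for both signs.
\end{itemize}
We make no claim at $\gamma=\gamma^*$. For $1/2\le\gamma<\gamma^*$ we obtain only the exponent, so \cite{DSW2} remains more precise for asymptotically stable walks.

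The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:aux} collects the tools. Theorems~\ref{thm:chord}, \ref{thm:limit} and \ref{thm:gamma} are proved in Sections~\ref{sec:chord}, \ref{sec:limit} and \ref{sec:gamma}.

\subsection{Main results}\label{sec:main}

Throughout, $X$ has triplet $(\sigma^2,b,\nu)$, with truncation function $\one_{\{|y|\le1\}}$, and \emph{is neither deterministic nor a subordinator}. This is automatic under (\ref{assum}). We call $X$ \emph{non-lattice} if $X(1)$ is not concentrated on a set $a+a'\mathbb Z$.

A boundary $f$ is \emph{admissible} if it is continuous, $f(0)>0$, and $p_f(T)>0$ for all $T$. The last condition follows from the first two if $f$ is non-decreasing, or $\sigma>0$, or $\nu(\RR_-)>0$. A \emph{gauge} for $f$ is a continuous, concave, non-decreasing function $\phi:\RR_+\to[1,\infty)$ with $\phi(t)=o(\sqrt t)$ such that
\[
|f(t)-f(s)|\le\phi(|t-s|),\qquad s,t\ge0 .
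\]
For $f(t)=1\pm t^\gamma$ with $\gamma<1/2$ one can take $\phi(t)=1+t^\gamma$.

\begin{thm}\label{thm:chord}
Let $f$ be admissible with gauge $\phi$. There is a constant $C$ such that, for large $T$,
\[
\Bigl|\ln\frac{p_f(T)}{p_{\bar f_T}(T)}\Bigr|\le C\int_1^T\phi(t)\,t^{-3/2}\,dt .
\]
In particular, $p_f(T)\approx p_{\bar f_T}(T)$ if
\begin{equation}\label{test}
\int_1^\infty\phi(t)\,t^{-3/2}\,dt<\infty .
\end{equation}
\end{thm}

\begin{thm}\label{thm:limit}
Let $f$ be admissible and monotone, with $f(t+1)-f(t)\to0$ and with a gauge satisfying (\ref{test}). If $X$ is non-lattice, or if $\ln p(T)=o(T)$, then $p_f(T)/p_{\bar f_T}(T)$ converges to a limit in $(0,\infty)$.
\end{thm}

Under polynomial decay the slope of the chord can be removed.

\begin{cor}\label{cor:poly}
Suppose that $p(T)\ge T^{-D}$ for some $D>0$ and all large $T$.
\begin{enumerate}[(a)]
\item If $f$ is admissible and has a gauge, then $p_f(T)=p(T)\,T^{o(1)}$.
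\item If $f$ is as in Theorem~\ref{thm:limit} and $f(T)=o(\sqrt{T/\ln T})$, then $p_f(T)\sim C_f\,p(T)$ for some $C_f\in(0,\infty)$.
\end{enumerate}
\end{cor}

For the last result, recall Pruitt's function and index \cite{Pru},
\begin{gather*}
h(x):=\frac{\sigma^2}{x^2}+\int\Bigl(1\wedge\frac{y^2}{x^2}\Bigr)\nu(dy)+\frac1x\Bigl|b+\int_{1<|y|\le x}y\,\nu(dy)\Bigr|,\qquad x\ge1,\\
\alpha^*:=\limsup_{x\to\infty}\frac{\ln(1/h(x))}{\ln x}\in[0,2],
\end{gather*}
and put $\gamma^*:=1/\alpha^*\in[1/2,\infty]$.

\begin{thm}\label{thm:gamma}
Assume (\ref{assum}).
\begin{enumerate}[(a)]
\item If $f$ is admissible and $f(t)=O(t^\gamma)$ for some $\gamma<\gamma^*$, then $p_f(T)=T^{-\delta+o(1)}$.
\item If $\gamma>\gamma^*$, then this relation fails both for $f(t)=1+t^\gamma$ and for $f(t)=1-t^\gamma$.
\end{enumerate}
\end{thm}

We comment on the hypotheses and on the relation to earlier results.

\begin{rem}
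Condition (\ref{test}) cannot be weakened. For Brownian motion, every chord with $c_T=o(T^{-1/2})$ has probability $\approx T^{-1/2}$, so Uchiyama's test is necessary for $p_f(T)\approx p_{\bar f_T}(T)$. The alternative in Theorem~\ref{thm:limit} cannot be dropped either; see Remark~\ref{rem:lattice}.
\end{rem}

\begin{rem}
By the Cauchy--Schwarz inequality, the boundaries of \cite{AKS} have a gauge. Hence Corollary~\ref{cor:poly}(a) contains both main theorems of \cite{AKS}. For asymptotically stable processes and walks, Theorem~\ref{thm:gamma}(a) goes back to \cite{AK,WD,DSW2}.
\end{rem}

\begin{rem}
Let $\alpha_\pm:=\sup\{r\ge0:\EE(X(1)^\pm)^r<\infty\}$. The critical values conjectured in \cite{AKS} are $\max\{\frac12,\frac1{\alpha_-}\}$ for $1-t^\gamma$ and $\max\{\frac12,\frac1{\alpha_-},\frac1{\alpha_+}\}$ for $1+t^\gamma$. By Theorem~\ref{thm:gamma}, they can be too small and too large.

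If $X$ has positive mean, no positive jumps and a regularly varying left tail of index $-3$, then $\delta=3$ by \cite{DS} and $\gamma^*=1$, while both expressions equal $1/2$.

If $X$ is the compound Poisson process with $\nu(\{x_n\})=\nu(\{-x_n\})=1/x_n$, where $x_n=2^{n!}$, then $\delta=1/2$ by symmetry and both expressions equal $1$. However, $h(\sqrt{x_n})=x_n^{-1+o(1)}$, so $\gamma^*=1/2$.
\end{rem}

\textbf{Sketch of the proof of Theorem~\ref{thm:chord}.} After subtracting the slope, the boundary is constant up to $\pm2\phi(\min\{t,T-t\})$. We show that a surviving path keeps away from this region. More precisely, at distance $k$ from the endpoints it comes within $x$ of a flat boundary with conditional probability $O(x/\sqrt k)$. The conditioning may be arbitrarily unlikely, so all errors must be relative ones. We obtain them by cutting two unconstrained increments out of the path and merging them. This preserves survival, and the value at the point where the two were joined satisfies a Littlewood--Offord bound. For boundaries above the chord, the increments are two faces of the concave majorant. For boundaries below it, they are the stretches between three successive maxima.

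This repulsion is the one that Bramson \cite{Bra} found for Brownian bridges. The description of the majorant is due to \cite{PU,GM}. Merging faces is an instance of the split-and-merge invariance in \cite{Pit}, and a related factorization for curved boundaries appears in \cite{MP}.

\section{Auxiliary results}\label{sec:aux}
\subsection{Notation and linear boundaries}

Fix $\kappa>0$ such that
\[
\PP(X(1)\le-8\kappa)>0\quad\text{and}\quad\PP(X(1)>-4\kappa)>0 .
\]
A small $\kappa$ works if $\PP(X(1)\ge0)>0$. Otherwise a large one works, because $X(1)$ is unbounded. For $|c|\le\kappa$, put
\[
Y(t):=X(t)-ct,\quad M[s,t]:=\sup_{[s,t]}Y,\quad M_t:=M[0,t],\quad q_c(T,x):=\PP(M_T\le x).
\]
Given the horizon $T$, let $\|t\|:=\min\{t,T-t\}$ and $A(g):=\{Y\le g\text{ on }[0,T]\}$. The letter $C$ denotes constants that may change from line to line and do not depend on $T$ or $c$.

We use Harris' inequality \cite{EPW}: decreasing functions of independent random variables are positively correlated. By discretization, so are any two events of the form $\{X\le g\text{ on }J\}$, with $J$ an interval or a point and $g$ piecewise continuous.

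\begin{lemma}\label{lem:level}
Let $x,z>0$ and $K\ge0$. Then $0<q_c(T-K,z)\le C\,q_c(T,x)$ for all $T\ge K$.
\end{lemma}
\begin{proof}
The process $Y^*(t):=X(t)+\kappa t$ dominates $Y$ and is not a subordinator. For small $u$, Harris' inequality gives $\PP(\sup_{[0,u]}Y^*\le x,\ Y^*(u)\le0)>0$. By repetition, $\PP(\sup_{[0,n]}Y^*\le x)>0$ for all $n$ and all $x>0$. Choose an integer $n\ge K$ with $7\kappa n\ge z$. Harris' inequality gives $\PP(M_n\le x,\ Y(n)\le-z)\ge1/C$. Hence $q_c(T,x)\ge q_c(T-K+n,x)\ge q_c(T-K,z)/C$.
\end{proof}

\subsection{Anti-concentration under a one-sided conditioning}

The next lemma is the source of the factor $k^{-1/2}$. It holds however small the right-hand side is.

\begin{lemma}\label{lem:ac}
For all $s,r>0$, $x\ge1$, $z\ge-x$ and all non-increasing $\psi\ge0$,
\[
\EE\bigl[\psi(Y(s+r));\ z\le Y(s)\le z+x\bigr]\le\frac{Cx}{\sqrt{s\wedge r}}\,\EE\,\psi(Y(s+r)),
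\]
where $C$ depends only on $X$ and $\kappa$.
\end{lemma}
\begin{proof}
The bound is trivial if $s\wedge r$ is below a constant. It is also trivial if $x>\kappa s$, since then $x^2>\kappa s$. Otherwise $X(s)$ is confined to a subinterval of $[-2\kappa s,\infty)$ of length $x$. Cover it by unit intervals, and write $\psi$ as a mixture of indicators of half-lines. It remains to show that
\begin{equation}\label{acgoal}
\PP(B,\ a\le X(s)\le a+1)\le Cm^{-1/2}\,\PP(B),\qquad B:=\{X(s+r)\le y\},
\end{equation}
for $a\ge-2\kappa s$, $y\in\RR$ and large $m:=\lfloor s\wedge r\rfloor$. Let $n:=\lfloor s\rfloor$ and
\[
\Delta_i:=X(i)-X(i-1)\ \ (i\le n),\qquad\Delta_i':=X(s+i)-X(s+i-1)\ \ (i\le m).
\]
Call an increment \emph{high} if it exceeds $-4\kappa$, and \emph{low} if it is at most $-8\kappa$. Let $H$ be the number of high $\Delta_i$.

\emph{Step 1: Many $\Delta_i$ are high.} Put $u:=\PP(X(1)\le-4\kappa)\in(0,1)$. Choose $R>0$ with $u':=\PP(-4\kappa<X(1)\le R)>0$, and then $\beta>0$ with $\beta\le u'/(2u)$ and $\beta(R+4\kappa)\le\kappa$. If $k:=\lfloor\beta n\rfloor$ of the $\Delta_i$ lie in $(-4\kappa,R]$ and the others are not high, then $X(n)\le-3\kappa n$. Since $\binom nk\ge\beta^{-k}$, we get for large $s$
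\[
\PP(X(s)\le a)\ge\tfrac12\tbinom nk(u')^ku^{n-k}\ge2^{k-1}u^n .
\]
On the other hand, $\PP(H\le\eta n)\le u^{n-\eta n}\sum_{i\le\eta n}\binom ni$. For a small fixed $\eta>0$, this is at most $Ce^{-n/C}\PP(X(s)\le a)$. By independence,
\[
\PP(B,\ X(s)\ge a,\ H\le\eta n)\le\PP(H\le\eta n)\,\PP(X(r)\le y-a)\le Ce^{-n/C}\,\PP(B).
\]

\emph{Step 2: Many pairs differ.} Both $B$ and $H$ are invariant under permutations of $\Delta_1,\dots,\Delta_n$. So, given $B$ and $H$, the number of high increments among $\Delta_1,\dots,\Delta_m$ is hypergeometric. If $H>\eta n$, it is at least $\eta m/2$ except with probability $e^{-m/C}$, by Hoeffding's inequality.

Now condition on a path up to time $s$ with at least $\eta m/2$ such increments. The number of $i\le m$ with $\Delta_i$ high and $\Delta'_i$ low is then binomial with mean at least $m/C$. The event that it is below half its mean has probability at most $e^{-m/C}$. This event is increasing in the increments after time $s$, while $B$ is decreasing. By Harris' inequality, the same bound holds conditionally on $B$.

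Let $N:=\#\{i\le m:|\Delta_i-\Delta_i'|\ge4\kappa\}$. Together with Step 1, we have shown
\[
\PP(B,\ X(s)\ge a,\ N<m/C)\le Ce^{-m/C}\,\PP(B).
\]

\emph{Step 3: Swapping.} Condition on the unordered pairs $\{\Delta_i,\Delta_i'\}$, $i\le m$, and on the increments outside the corresponding time intervals. This determines $B$ and $N$. The variable $X(s)$ becomes a constant plus $\frac12\sum_i\pm|\Delta_i-\Delta_i'|$, with independent fair signs. By the Littlewood--Offord--Erd\H{o}s lemma \cite{Erd}, it lies in a given interval of length less than $4\kappa$ with probability at most $N^{-1/2}$. This proves (\ref{acgoal}).
\end{proof}

\subsection{The concave majorant and the Wiener--Hopf factorization}

Let $(\ell_i)_{i\ge1}$ be the uniform stick-breaking of $[0,T]$: each $\ell_i$ is uniform on $(0,T-\ell_1-\dots-\ell_{i-1})$. Given these lengths, let the $\xi_i$ be independent, with the laws of $Y(\ell_i)$. We call $\Xi_T:=\{(\ell_i,\xi_i)\}$ the \emph{faces}. Let $G_t$ be the first time $s$ at which $\max\{Y(s),Y(s-)\}=M_t$. The following holds for every L\'evy process \cite{GM}; part (i) was first proved for diffuse marginals in \cite{PU}, and part (ii) is the classical Wiener--Hopf factorization.

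\begin{thm}\label{thm:sb}
\begin{enumerate}[(i)]
\item The least concave majorant of $Y$ on $[0,T]$ has the law of the function obtained by concatenating the faces in order of decreasing slope. In this representation, $M_T=\sum\xi_i^+$ and $G_T=\sum\ell_i\one_{\{\xi_i>0\}}$.
\item If $\ee$ is an independent standard exponential time, then $(G_\ee,M_\ee)$ is independent of $(\ee-G_\ee,Y(\ee)-M_\ee)$.
\end{enumerate}
\end{thm}

We identify events that depend only on the majorant with events for the faces. The stick-breaking order is a size-biased order \cite{Pit}. Hence, for $\Phi\ge0$,
\begin{equation}\label{mecke}
\EE\sum_i\ell_i\,\Phi\bigl(\ell_i,\xi_i,\Xi_T\setminus\{(\ell_i,\xi_i)\}\bigr)=\int_0^T\EE\,\Phi\bigl(s,Y(s),\Xi'_{T-s}\bigr)\,ds ,
\end{equation}
where primes denote independent copies. Next, put
\[
\UU(dk,dh):=e^k\,\PP(G_\ee\in dk,\,M_\ee\in dh),\quad
\DD(dr,dv):=e^r\,\PP(\ee-G_\ee\in dr,\,Y(\ee)-M_\ee\in dv).
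\]
Part (ii) says that
\begin{equation}\label{wh}
\int_0^\infty\EE\,\Phi\bigl(G_t,M_t,t-G_t,Y(t)-M_t\bigr)\,dt=\iint\Phi(k,h,r,v)\,\UU(dk,dh)\,\DD(dr,dv).
\end{equation}
In particular,
\begin{equation}\label{free}
(\DD*\UU)(ds,dy)=ds\,\PP(Y(s)\in dy).
\end{equation}

\begin{lemma}\label{lem:two}
For all $T>0$ and $x,z\in\RR$,
\begin{align*}
\int_0^T\PP(M_s\le x,\ &M[s,T]\le z)\,ds=\int_0^T\PP(M_{T-j}\le x,\ M_{T-j}+Y'(j)\le z)\,dj\\
&=\iint\one_{\{h\le x,\ k+r\le T\}}\,\PP(Y(T-k-r)\le z-h)\,\UU(dk,dh)\,\DD(dr,dv).
\end{align*}
\end{lemma}
\begin{proof}
The second equality is (\ref{wh}). For the first, replace the indicator by a bounded continuous function of the two variables, and integrate in $T$ against a test function. Applying (\ref{wh}) to $[0,s]$ and to $[s,T]$ gives an integral with respect to four measures $\UU_1,\DD_1,\UU_2,\DD_2$, in which the two suprema are $h_1$ and $h_1+v_1+h_2$. Combine $\DD_1$ with $\UU_2$ by (\ref{free}), and $\UU_1$ with $\DD_2$ by (\ref{wh}). This gives the identity for almost every $T$. By stochastic continuity both sides are continuous in $T$, so the two measures on $\RR^2$ agree for every $T$.
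\end{proof}

\subsection{Repulsion from concave and from flat boundaries}

\begin{lemma}\label{lem:faces}
Let $g$ be continuous and concave on $[0,T]$, and let $A=A(g)$. For $x\ge1$, $k>0$ and $J\le T/2$,
\begin{align}
\EE\Bigl[\sum_i\Bigl(1\wedge\frac{\|\ell_i\|}k\Bigr)\one_{\{0<\xi_i\le x\}};\ A\Bigr]&\le\frac{Cx}{\sqrt k}\,\PP(A),\label{fa}\\
\EE\Bigl[\sum_i\ell_i\one_{\{\ell_i\le J\}};\ A\Bigr]&\le2J\,\PP(A),\label{fb}
\end{align}
where $C$ does not depend on $g$, $x$ or $k$.
\end{lemma}
\begin{proof}
The event $A$ says that the majorant lies below $g$. By concavity of $g$, this is equivalent to $\sum_{i\in I}\xi_i\le g(\sum_{i\in I}\ell_i)$ for all $I\subseteq\mathbb N$. So $A$ is preserved when a height is lowered, and when two faces are replaced by their vector sum.

Let $\Phi(s,y)\ge0$ and $w(s,r)$ be such that, for all non-increasing $\psi\ge0$,
\[
\EE[\Phi(s,Y(s))\,\psi(Y(s+r))]\le w(s,r)\,\EE\,\psi(Y(s+r)).
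\]
Insert the factor $1=\sum_{i'\ne i}\ell_{i'}/(T-\ell_i)$, use (\ref{mecke}) twice, and merge the two chosen faces. This gives
\[
\EE\Bigl[\sum_i\Phi(\ell_i,\xi_i);A\Bigr]\le\iint_{s+r\le T}\frac{\EE[\Phi(s,Y(s))\,\psi_{s+r}(Y(s+r))]}{s(T-s)}\,ds\,dr ,
\]
where $\psi_L(y):=\PP(\{(L,y)\}\cup\Xi_{T-L}\in A)$ is non-increasing in $y$. By (\ref{mecke}) again, $\int_0^T\EE\,\psi_L(Y(L))\,dL=T\,\PP(A)$. Since $T/(s(T-s))\le2/\|s\|$, we obtain
\[
\EE\Bigl[\sum_i\Phi(\ell_i,\xi_i);A\Bigr]\le\PP(A)\,\sup_{L\le T}\int_0^L\frac{2w(s,L-s)}{\|s\|}\,ds .
\]
For (\ref{fb}), take $\Phi=w=s\one_{\{s\le J\}}$. For (\ref{fa}), Lemma~\ref{lem:ac} bounds the last integral by
\[
Cx\int_0^L\frac{s^{-1/2}+(L-s)^{-1/2}}{\|s\|\vee k}\,ds .
\]
The set $\{\|s\|\le2^jk\}$ has measure at most $2^{j+1}k$, so the integral of the numerator over it is at most $C(2^jk)^{1/2}$. Summing over $j\ge0$ with the weights $2^{1-j}/k$ gives (\ref{fa}).
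\end{proof}

\begin{lemma}\label{lem:flat}
Let $g$ be a piecewise continuous boundary that equals a constant $z$ on $[a,a']\subseteq[0,T]$. For $x\ge1$ and $0<k\le(a'-a)/2$,
\[
\PP\bigl(A(g),\ M[a+k,a'-k]>z-x\bigr)\le\frac{Cx}{\sqrt k}\,\PP(A(g)),
\]
where $C$ depends only on $X$ and $\kappa$.
\end{lemma}
\begin{proof}
We first prove a local version: if $g=z$ on $[a,a+4k]$, then the bound holds for the event $B:=A(g)\cap\{M[a+k,a+2k]>z-x\}$. By the Markov property we may take $a=0$. Let
\[
\psi(s,y):=\PP(y+Y(t)\le g(s+t),\ 0\le t\le T-s),
\]
which is non-increasing in $y$. If $(s_1,s_2,s_3)\in[0,k]\times[2k,3k]\times[3k,4k]$, then $M[s_1,s_2]>z-x$ on $B$. Therefore
\[
k^3\,\PP(B)\le\int\EE\bigl[\psi(s_3,Y(s_3));\ M_{s_1}\le z,\ z-x<M[s_1,s_2]\le z,\ M[s_2,s_3]\le z\bigr]\,ds_1ds_2ds_3 ,
\]
where the integral is over $0\le s_1\le s_2\le s_3\le4k$.

Apply (\ref{wh}) to the three segments, with variables $(k_i,h_i,r_i,v_i)$, $i=1,2,3$. The three suprema are $h_1$, then $h_1+(v_1+h_2)$, then $h_1+(v_1+h_2)+(v_2+h_3)$. By (\ref{free}), the vectors $(r_1+k_2,v_1+h_2)$ and $(r_2+k_3,v_2+h_3)$ are integrated as two successive increments of $Y$. So the right-hand side equals
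\[
\iint\UU(dk_1,dh_1)\,\DD(dr_3,dv_3)\iint\EE\bigl[\chi(s+r,Y(s+r));\ z-x<h_1+Y(s)\le z\bigr]\,ds\,dr ,
\]
where
\[
\chi(L,y):=\one_{\{h_1\le z,\ h_1+y\le z,\ k_1+L+r_3\le4k\}}\,\psi(k_1+L+r_3,\ h_1+y+v_3).
\]
This function is non-increasing in $y$, and $z-h_1-x\ge-x$ on its support. Thus Lemma~\ref{lem:ac} applies. Since $\int_0^L(s\wedge(L-s))^{-1/2}ds\le C\sqrt k$ for $L\le4k$, we get
\[
k^3\,\PP(B)\le Cx\sqrt k\iint\UU(dk_1,dh_1)\,\DD(dr_3,dv_3)\int_0^\infty\EE\,\chi(L,Y(L))\,dL .
\]
By the same computation with two segments, the last multiple integral equals
\[
\int_{0\le s_1\le s_2\le4k}\EE\bigl[\psi(s_2,Y(s_2));\ M_{s_1}\le z,\ M[s_1,s_2]\le z\bigr]\,ds_1ds_2=8k^2\,\PP(A(g)).
\]
This proves the local version.

For $u=2^jk$, $j\ge0$, cover the points of $[a,a']$ whose distance from $\{a,a'\}$ lies in $[u,2u]$ by at most eight intervals of length $u/4$, each meeting this set. The local version applies to each of them. Summing over $j$ completes the proof.
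\end{proof}

\subsection{A ratio limit theorem for the marginals}

The function $u\mapsto\EE e^{-uX(1)}$ on $[0,\infty)$ is lower semicontinuous and tends to infinity. Let $e^{-\lambda}\le1$ be its minimum and let $\theta$ be a minimizer, with $\theta=0$ if $\lambda=0$. Since $p(T)\le e^{\theta-\lambda T}$, the condition $\ln p(T)=o(T)$ implies $\lambda=0$. Write $F_t(y):=\PP(X(t)\le y)$. The next lemma is in the spirit of Stone \cite{Sto}, and its proof uses Csisz\'ar's entropy argument \cite{Csi}.

\begin{lemma}\label{lem:ratio}
Suppose that $\lambda=0$ or that $X$ is non-lattice. If $t\to\infty$ and $y/t\to0$, then
\[
\frac{F_{t-k}(y+w)}{F_t(y)}\to e^{\lambda k+\theta w},\qquad\text{locally uniformly in }(k,w)\in\RR^2 .
\]
Without this supposition, for fixed $k\ge0$ and $w$, all limit points of the ratio lie within a factor $C$ of the right-hand side, where $C$ depends only on $X$.
\end{lemma}
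\begin{proof}
By the Cram\'er--Chernoff theorem \cite[Section 2.2]{DZ}, which needs no moments,
\[
n^{-1}\ln F_n(an)\to\inf_{u\ge0}\bigl(ua+\ln\EE e^{-uX(1)}\bigr).
\]
The limit is concave in $a$ and finite near $0$, hence continuous at $0$. So $F_t(y)\ge e^{-\lambda t-o(t)}$.

Define $\PP_\theta$ by $d\PP_\theta=e^{\lambda t-\theta X(t)}d\PP$ on the paths up to time $t$, and let $Q:=\PP(\cdot\,|\,X(t)\le y)$. Then $dQ/d\PP_\theta\le e^{o(t)}$. Fix $u>0$. The $\lfloor t/u\rfloor$ consecutive increments of length $u$ are i.i.d.\ under $\PP_\theta$ and identically distributed under $Q$. By superadditivity of relative entropy, the entropy of the $Q$-law of $X(u)$ relative to its $\PP_\theta$-law tends to $0$. Pinsker's inequality gives
\[
\EE\Bigl|\frac{F_{t-u}(y-X(u))}{F_t(y)}-e^{\lambda u-\theta X(u)}\Bigr|\to0 .
\]
Call $(u,a)$ \emph{$\eta$-good} if the support of $X(u)$ meets both $(a-\eta,a)$ and $(a,a+\eta)$. In that case, by monotonicity, the limit points of $F_{t-u}(y-a)/F_t(y)$ lie within a factor $e^{\theta\eta}$ of $e^{\lambda u-\theta a}$.

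Suppose that, for some integer $n$, the support of $X(n)$ contains two points at distance less than $\eta$. This holds for some $\eta$, and for every $\eta>0$ if $X$ is non-lattice. The support of $X(nN)$ then contains an arithmetic progression with $N$ steps smaller than $\eta$. For $k\ge0$, the support of $X(nN+k)$ contains its translate by an amount that does not depend on $N$. So for large $N$ and $u=nN$, there is an $a$ such that $(u,a+w)$ and $(u+k,a)$ are both $\eta$-good. Compare $F_{t-k}(y+w)$ and $F_t(y)$ with $F_{t-k-u}(y-a)$. This shows that the limit points of their ratio lie within a factor $e^{2\theta\eta}$ of $e^{\lambda k+\theta w}$.

This proves the second assertion, and pointwise convergence for $k\ge0$. The case $k<0$ follows by exchanging numerator and denominator. Local uniformity follows from monotonicity in $w$, stochastic continuity, and the bound $F_{t-k}(y+w)\ge F_{t-k'}(y+w-\eta)F_{k'-k}(\eta)$ for $k'>k$.
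\end{proof}

\section{Proof of Theorem~\ref{thm:chord} (comparison with the chord)}\label{sec:chord}

Let $T$ be so large that $c:=c_T$ satisfies $|c|\le\kappa$, and put $g(t):=f(t)-ct$. Then $p_f(T)=\PP(A(g))$ and $p_{\bar f_T}(T)=q_c(T,f(0))$. By concavity, $|c|t\le\phi(t)$ for $t\le T$. Estimating from both endpoints gives $|g(t)-f(0)|\le2\phi(\|t\|)$. After replacing $\phi$ by $1+f(0)+2\phi$, we may therefore assume
\begin{equation}\label{env}
|g(t)|+1\le\phi(\|t\|),\qquad0\le t\le T .
\end{equation}
Define $I(K,T):=\int_K^T\phi(t)t^{-3/2}dt$ and
\[
A^+:=\{Y(t)\le\phi(\|t\|),\ 0\le t\le T\},\qquad B_K:=\{Y(t)\le-\phi(\|t\|),\ K\le t\le T-K\}.
\]
We show that there is a $K_0$ such that, for $K_0\le K\le T/2$ and $0<z\le\phi(K)$,
\begin{align}
\PP(A^+,\ M_T\le\phi(K))&\ge e^{-CI(K,T)}\,\PP(A^+),\label{upper}\\
\PP(B_K,\ M_T\le z)&\ge e^{-CI(K,T)}\,q_c(T,z),\label{lower}
\end{align}
with $C$ independent of $K$ and $z$. In both proofs $k$ runs through the numbers $2^jK\le T/2$, $j\ge0$. Note that $\sum_k\phi(k)k^{-1/2}\le CI(K,T)$, and that each term is small if $K_0$ is large.

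\paragraph*{Step 1: Proof of (\ref{upper})}
The boundaries $g_k(t):=\phi(\|t\|\wedge k)$ are concave. On $A(g_{2k})\setminus A(g_k)$ we have $\phi(k)<M_T\le\phi(\|G_T\|)$, and so $\|G_T\|>k$. Since $\|\cdot\|$ is subadditive, this implies $\sum_{\xi_i>0}\|\ell_i\|>k$. Moreover, every height is at most $\phi(2k)\le2\phi(k)$. By (\ref{fa}),
\[
\PP(A(g_k))\ge\bigl(1-C\phi(k)k^{-1/2}\bigr)\,\PP(A(g_{2k})).
\]
Multiplying over $k$ gives (\ref{upper}).

\paragraph*{Step 2: Proof of (\ref{lower})}
Start from the event $\{M_T\le z\}$. For $k=K,2K,\dots$ in turn, add the constraint $Y\le-\phi(2k)$ on $[k,T-k]$. Before this constraint is added, the boundary is constant on $[k/2,T-k/2]$, with value at most $\phi(2k)$. Apply Lemma~\ref{lem:flat} with $k/2$ in place of $k$ and with $x=2\phi(2k)$. It shows that the new constraint multiplies the probability by at least $1-C\phi(k)k^{-1/2}$. The final event is contained in $B_K\cap\{M_T\le z\}$, which gives (\ref{lower}).

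\paragraph*{Step 3: Conclusion}
Take $K=K_0$. By (\ref{env}), (\ref{upper}) and Lemma~\ref{lem:level},
\begin{equation}\label{aplus}
p_f(T)\le\PP(A^+)\le e^{CI(K,T)}q_c(T,\phi(K))\le Ce^{CI(K,T)}q_c(T,f(0)).
\end{equation}
For the lower bound, choose an integer $n$ with $R:=\phi(n)+\phi(K)\le8\kappa n$. On $B_K\cap\{M_T\le1\}$, (\ref{env}) gives $Y\le g+\phi(K)$. Hence $X(t)\le f(n+t)+R$ for $t\le T$ on this event. By the Markov property at time $n$ and Harris' inequality,
\[
p_f(T)\ge p_f(T+n)\ge p_f(n)\,\PP(X(n)\le-R)\,\PP(B_K,\ M_T\le1).
\]
The first two factors are positive constants. Now (\ref{lower}) and Lemma~\ref{lem:level} complete the proof. \qed

\section{Proof of Theorem~\ref{thm:limit} (convergence of the ratio)}\label{sec:limit}

\subsection{Linear boundaries with vanishing slope}

Let $\tilde q_c(T,x,z):=T^{-1}\int_0^T\PP(M_s\le x,\ M[s,T]\le z)\,ds$, so that $\tilde q_c(T,x,x)=q_c(T,x)$.

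\begin{lemma}\label{lem:lines}
Suppose that $\lambda=0$ or that $X$ is non-lattice. Let $c=c(T)\to0$ be eventually positive, eventually negative, or zero. There is a finite function $V$ such that, for all $t\ge0$ and $x,z\in\RR$,
\[
\frac{\tilde q_c(T-t,\,x+ct,\,z+ct)}{q_c(T,1)}\to e^{\theta z}\,V(t,x).
\]
\end{lemma}
\begin{proof}
Put $T':=T-t$. Use the last expression in Lemma~\ref{lem:two}, with $j:=T'-k-r$.

\emph{Step 1: The region where $k>K$ or $j<\sqrt T$.} Its contribution increases if both levels are replaced by a larger constant $x^*\ge1$. Compare (\ref{mecke}) with the middle expression in Lemma~\ref{lem:two}. After this replacement, $j$ is the length of a size-biased face and $k$ is the total length of the other faces of positive height, on the event $A:=\{M_{T'}\le x^*\}$.

By (\ref{fb}), $\PP(j<\sqrt T\,|\,A)\to0$. By (\ref{fa}), we have $\sum_{\xi_i>0}\|\ell_i\|<K$ except with conditional probability $CK^{-1/2}$. When this inequality holds, the positive faces of length at most $T'/2$ have total length less than $K$. A longer positive face has length above $T'-K$, so it is the chosen one with probability $1-o(1)$. By Lemma~\ref{lem:level}, the region contributes at most $(CK^{-1/2}+o(1))\,q_c(T,1)$.

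\emph{Step 2: The main part.} Step 1 covers the complement of $\{k\le K,\ r\le T-\sqrt T\}$. On this set, with $u:=T-r$, Lemma~\ref{lem:ratio} gives uniformly
\[
\PP(Y(j)\le z+ct-h)=F_{u-t-k}(cu+z-h-ck)\sim e^{\lambda(t+k)+\theta(z-h)}F_u(cu).
\]
Put
\begin{align*}
N_T&:=T^{-1}\int_{r\le T-\sqrt T}\PP(Y(T-r)\le0)\,\DD(dr,dv),\\
W_{K,c}(t,x)&:=\EE\bigl[e^{(1+\lambda)G_\ee-\theta M_\ee};\ G_\ee\le K,\ M_\ee\le x+ct\bigr].
\end{align*}
We have shown that
\begin{equation}\label{main}
\tilde q_c(T-t,x+ct,z+ct)=(1+o(1))\,N_T\,e^{\lambda t+\theta z}\,W_{K,c}(t,x)+\bigl(O(K^{-1/2})+o(1)\bigr)\,q_c(T,1).
\end{equation}
The variables $G_\ee$, $M_\ee$ and $M_\ee-ct$ are pathwise monotone in $c$. By bounded convergence, $W_{K,c}(t,x)$ has a limit $W_K(t,x)$ as $c\to0$ from one side. Also, $W_K(0,1)$ is positive and non-decreasing in $K$.

Take $t=0$ and $x=z=1$ in (\ref{main}). For every large $K$, all limit points of $N_T/q_c(T,1)$ equal $(1+O(K^{-1/2}))\,e^{-\theta}/W_K(0,1)$. So this ratio converges to a limit in $(0,\infty)$. Letting $T\to\infty$ and then $K\to\infty$ in (\ref{main}) proves the lemma.
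\end{proof}

\subsection{The moving boundary}

We keep the notation of Section~\ref{sec:chord}. Since $f$ is monotone, Lemma~\ref{lem:lines} applies to $c=c_T$. Together with Lemma~\ref{lem:level}, it shows that $q_c(T,f(0))/q_c(T,1)$ has a limit in $(0,\infty)$. By Theorem~\ref{thm:chord}, it remains to show that $p_f(T)/q_c(T,1)$ converges.

\paragraph*{Step 1: The middle of the boundary is negligible}
Let $K_0\le K_1\le K$. By (\ref{upper}) and (\ref{lower}),
\[
\PP(A^+\setminus B_K)\le CI(K_1,\infty)\,\PP(A^+)+CI(K,\infty)\,q_c(T,\phi(K_1)).
\]
Given $\eps>0$, choose first $K_1$ and then $K$ large. By (\ref{test}), (\ref{aplus}) and Lemma~\ref{lem:level}, for large $T$,
\begin{equation}\label{loc}
\PP(A^+\setminus B_K)\le\eps\,q_c(T,1).
\end{equation}

\paragraph*{Step 2: Reduction to two levels}
Let $L:=\phi(K)$ and $\tau:=\inf\{t:X(t)>f(t)\}$. For $K\le s\le T-K$, define
\[
R_s(z):=\{M_s\le L,\ M[s,T]\le z\},\qquad E_s(z):=R_s(z)\cap\{\tau\ge K\}.
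\]
Let $\eta\in(0,1)$ and $z_\pm:=f(0)\pm\eta$. Since $f$ is monotone with $f(t+1)-f(t)\to0$, we have $z_-\le g\le z_+$ on $[T-K,T]$ for large $T$. By (\ref{env}), both $A(g)$ and $E_s(z_-)$ are contained in $A^+$, and
\[
E_s(z_-)\cap B_K\subseteq A(g),\qquad A(g)\cap B_K\subseteq E_s(z_+).
\]
Hence (\ref{loc}) gives
\begin{equation}\label{sandwich}
\PP(E_s(z_-))-\eps\,q_c(T,1)\le p_f(T)\le\PP(E_s(z_+))+\eps\,q_c(T,1).
\end{equation}

\paragraph*{Step 3: Passage to the limit}
Let $z=z_\pm$. On $\{\tau<K\}$, we have $Y\le L$ before $\tau$ and $Y(\tau)\ge g(\tau)\ge-L$. Write $\PP(E_s(z))=\PP(R_s(z))-\PP(R_s(z),\tau<K)$, apply the strong Markov property at $\tau$, and average over $s$. This gives
\begin{align*}
\frac1T\int_K^{T-K}\PP(E_s(z))\,ds={}&\tilde q_c(T,L,z)-\EE\bigl[\tilde q_c(T-\tau,L-Y(\tau),z-Y(\tau));\ \tau<K\bigr]\\
&+O(K/T)\,q_c(T-K,2L).
\end{align*}
The integrand of the expectation is at most $q_c(T-K,2L)\le Cq_c(T,1)$, and $Y(\tau)=X(\tau)-c\tau$. By Lemma~\ref{lem:lines} and dominated convergence, the right-hand side divided by $q_c(T,1)$ tends to $e^{\theta z}\Gamma$, where
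\[
\Gamma:=V(0,L)-\EE\bigl[e^{-\theta X(\tau)}V(\tau,L-X(\tau));\ \tau<K\bigr]
\]
is finite and does not depend on $z$. Average (\ref{sandwich}) over $s$, let $T\to\infty$, and then let $\eta\to0$. All limit points of $p_f(T)/q_c(T,1)$ lie within $\eps$ of $e^{\theta f(0)}\Gamma$. Since $\eps$ was arbitrary, the ratio converges. \qed

\subsection{Proof of Corollary~\ref{cor:poly}}

To compare different slopes, we borrow from \cite{AKS} the idea of compensating the boundary by additional jumps.

\begin{lemma}\label{lem:slope}
Let $x,D>0$. If $T$ is large and $0<d:=c'-c\le T^{-1/2}$, then
\[
q_{c'}(T,x)\le\exp\bigl(C(d+T^{-2/3})\sqrt{T\ln T}\bigr)\,q_c(T,x+2T^{-1/6})+T^{-D}.
\]
\end{lemma}
\begin{proof}
Let $T^{1/3}\le s\le T/2$ and $a:=1+4ds\le5\sqrt s$. We claim that, for every boundary $g$ and $g^+:=g+a\one_{[2s,T]}$,
\begin{equation}\label{step}
p_{g^+}(T)\le e^{Ca\sqrt{(\ln T)/s}}\,p_g(T)+T^{-D-1}.
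\end{equation}
If $\nu\ne0$, fix a compact interval $J\not\ni0$ with $\nu(J)>0$. Let $\tilde X$ be $X$ with $n:=\lceil a/\min_{y\in J}|y|\rceil$ independent jumps added, at uniform times in $[s,2s]$ and with law $\nu|_J/\nu(J)$. The law of $\tilde X$ has density $N(N-1)\cdots(N-n+1)/\mu^n$ with respect to that of $X$. Here $N$ is the number of jumps in $J$ during $[s,2s]$, and $\mu:=s\nu(J)$. For a large constant $R$, the event $|N-\mu|\le R\sqrt{\mu\ln T}$ fails with probability at most $T^{-D-1}$ under both laws. On this event, the logarithm of the density is $O(a\sqrt{(\ln T)/s})$.

If the jumps are positive, then $\tilde X\le g^+$ implies $X\le g$. If they are negative, then $X\le g^+$ implies $\tilde X\le g$. Either way (\ref{step}) follows. If $\nu=0$, add instead a drift $a/s$ on $[s,2s]$; the Cameron--Martin density obeys the same bounds.

Finally, let $s$ run through the numbers $2^iT^{1/3}\le T/2$, $i\ge0$. For $t\le T$ we have $d\cdot t\le2T^{-1/6}+\sum_s(1+4ds)\one_{\{t\ge2s\}}$. Applying (\ref{step}) for each $s$ gives the lemma.
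\end{proof}

If $c_T\ne0$, let $c<c'$ be the numbers $0$ and $c_T$ in increasing order. We apply Lemma~\ref{lem:slope} with exponent $D+1$. Its additive error is then negligible, because $q_{c'}(T,x)\ge p(T)/C$.

For (a), we have $c_T=o(T^{-1/2})$. Lemmas~\ref{lem:slope} and \ref{lem:level} give $p_{\bar f_T}(T)=p(T)T^{o(1)}$. Since $\int_1^T\phi(t)t^{-3/2}dt=o(\ln T)$, Theorem~\ref{thm:chord} proves (a).

For (b), note that $\lambda=0$. If $f$ is constant, Lemmas~\ref{lem:lines} and \ref{lem:level} give the claim. Otherwise, by the same lemmas, $q_c(T,x)/q_c(T,1)$ converges for every $x>0$ to a positive non-decreasing function of $x$, and the same holds for $c'$. Let $x$ be a continuity point of the first limit. Since $c_T\sqrt{T\ln T}\to0$, Lemma~\ref{lem:slope} gives $q_{c'}(T,x)\sim q_c(T,x)$. Hence $p_{\bar f_T}(T)/p(T)$ converges in $(0,\infty)$, and Theorem~\ref{thm:limit} proves (b). \qed

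\begin{rem}\label{rem:lattice}
Convergence can fail for lattice processes with exponential decay. Let $X$ be the difference of independent Poisson processes with rates $2$ and $1$, so that $\lambda>0$. Let $f_1,f_2$ be piecewise linear with $f_i(0)=1$ and, for $n\ge1$,
\[
f_1(4^n/2)=f_2(4^n/2)=n+1,\qquad f_1(4^n)=n+1,\qquad f_2(4^n)=n+\tfrac32 .
\]
Both satisfy the conditions on $f$ in Theorem~\ref{thm:limit}. They have the same integer part, so $p_{f_1}=p_{f_2}$. At $T=4^n/2$ their chords coincide.

Now let $T=4^n$, with chord slopes $c=n/T$ and $c'=(n+\frac12)/T$. By the second assertion of Lemma~\ref{lem:ratio}, there is a $K$ with $F_{j-K}(y-1)\ge4F_j(y)$ for large $j$ and $y=o(j)$. Insert this into the middle expression of Lemma~\ref{lem:two}, discarding $j<\sqrt T$ by (\ref{fb}). It follows that $q_c(T-K,1)\ge2q_c(T,1)$ for large $n$.

A path that first crosses the lower chord during $(T-K,T)$ jumps to $n+1$. It stays below the upper chord if it makes no further jump. Hence $q_{c'}(T,1)\ge(1+e^{-3K})\,q_c(T,1)$. So the ratio in Theorem~\ref{thm:limit} cannot converge for both $f_1$ and $f_2$.
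\end{rem}

\section{Proof of Theorem~\ref{thm:gamma} (the critical exponent)}\label{sec:gamma}

In this section $c=0$. We use Pruitt's estimates \cite{Pru,Sch}: there is a constant $C_0$ such that, for $x\ge1$ and $u>0$,
\begin{equation}\label{pruitt}
\PP\Bigl(\sup_{t\le u}|X(t)|\ge x\Bigr)\le C_0uh(x),\qquad\PP\Bigl(\sup_{t\le u}|X(t)|\le x\Bigr)\le\frac{C_0}{uh(x)} .
\end{equation}

\subsection{Shifting the path}

\begin{lemma}\label{lem:shift}
Let $x\ge1$, $u:=2C_0/h(x)$, $N\in\mathbb N$, $s\ge(N+1)u$ and $T\ge2s$. For $y\le y'\le y+x$,
\[
\PP(M_s\le y,\ M_T\le y')\le8\,\PP\bigl(M_{T-s}\le y,\ M[s,T-s]\le y'-x\bigr)+e^{-N/32}.
\]
\end{lemma}
\begin{proof}
Call the two events $E$ and $E'$. A \emph{block} is a piece of the path that runs until it has moved by more than $x$ from its starting point, but for a time of at most $u$. It is \emph{up} if its increment is at least $x$, and \emph{down} if its increment is at most $-x$. By (\ref{pruitt}), one of these two types has probability at least $1/4$.

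\emph{Case 1: Up blocks have probability at least $1/4$.} Cut the path into successive i.i.d.\ blocks. By Hoeffding's inequality, at least $N/8$ of the first $N$ are up, except with probability $e^{-N/32}$. Hence
\[
\PP(E)\le\frac8N\sum_{i\le N}\PP(E,\ \text{block }i\text{ is up})+e^{-N/32}.
\]
Deleting block $i$ yields a process with the law of $X$. On the $i$-th event in the sum, this process is at most $y$ before the cut. From the cut up to time $T-u$, it is at most $y'-x\le y$. So it belongs to $E'$, and each summand is at most $\PP(E')$.

\emph{Case 2: Down blocks have probability at least $1/4$.} Let $\rho:=\inf\{t:X(t)\le y-x\}$. On $E\cap\{\rho>Nu\}$, the path stays in $(y-x,y]$ up to time $Nu$. By (\ref{pruitt}), this has probability at most $2^{-N}$. Insert an independent block at time $\rho\wedge Nu$. By the strong Markov property, the new process has the law of $X$. Suppose that the old path lies in $E\cap\{\rho\le Nu\}$ and that the block is down. Then the new path is at most $y$ until the block ends, which happens by time $s$. Afterwards it is at most $y'-x$ up to time $T$. Hence $\PP(E')\ge\frac14(\PP(E)-2^{-N})$.
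\end{proof}

\subsection{Proof of part (a)}

Increasing $\gamma$ slightly, we may assume that $\gamma>0$ and $|f(t)|\le t^\gamma$ for large $t$. Choose $\alpha>\alpha^*$, $\beta>1$ and $\eta>0$ with $\alpha\gamma\beta^2\le1-2\eta$. For large $T$, put
\[
t_j:=(\ln T)^{2\beta^j/\eta},\qquad x_j:=t_{j+2}^\gamma,\qquad N:=\lceil(\ln T)^2\rceil .
\]
Let $J$ be the least index with $t_{J+2}\ge T$. Then $J=O(\ln\ln T)$, $\sum_{j\le J}t_j=o(T)$ and $2t_j\le t_{j+1}$. For $j\ge0$ we have $1/h(x_j+1)\le Ct_j^{1-2\eta}$ and $N\le2t_j^\eta$. So Lemma~\ref{lem:shift} applies with $x=x_j+1$ and $s=t_j$. Below, $T/2\le T'\le2T$.

\paragraph*{Step 1: Upper bound}
Let $g_{-1}\equiv x_{-1}$. For $j\ge0$, let $g_j:=g_{j-1}$ on $[0,t_{j+1}]$ and $g_j:=x_j$ afterwards. Then $f\le g_J$ on $[0,T]$. Use the Markov property at $t_j$, and Lemma~\ref{lem:shift} with $y=x_{j-1}-X(t_j)$ and $y'=x_j-X(t_j)$. This gives
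\[
p_{g_j}(T')\le8\,p_{g_{j-1}}(T'-t_j)+e^{-N/32}.
\]
By iteration,
\[
p_f(T)\le8^{J+1}\bigl(\PP(M_{T/2}\le n)+e^{-N/32}\bigr),\qquad n:=\lceil x_{-1}\rceil .
\]
Consider $n$ successive passages, each above the current position plus $1$. On $\{M_{T/2}\le n\}$, one of them takes a time of at least $T/(2n)$. Hence $\PP(M_{T/2}\le n)\le n\,p(T/(4n))$. Both $n$ and $8^J$ are bounded by powers of $\ln T$, so $p_f(T)\le T^{-\delta+o(1)}$.

\paragraph*{Step 2: Lower bound}
Now let $g_{-1}\equiv1$. For $j\ge0$, let $g_j:=g_{j-1}$ on $[0,t_{j+1})$ and $g_j:=-x_j$ afterwards. Then $g_J\le f$ on $[t_1,T]$. Use the Markov property at $t_j$, and Lemma~\ref{lem:shift} with $y=y'=g_{j-1}(t_j)-X(t_j)$. This gives
\[
p_{g_{j-1}}(T')\le8\,p_{g_j}(T'-t_j)+e^{-N/32}.
\]
Hence $p_{g_J}(T)\ge8^{-J-1}p(2T)-e^{-N/32}=T^{-\delta+o(1)}$. By Harris' inequality,
\[
p_f(T)\ge p_f(t_1)\,T^{-\delta+o(1)},\qquad t_1=(\ln T)^{2\beta/\eta}.
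\]
As in the external iteration of \cite{AKS}, we feed this bound into itself. For large $T$ we have $t_1\le\sqrt T$, so $p_f(T)\ge p_f(\sqrt T)\,T^{-\delta-1}$. Since $p_f$ is positive, induction gives $p_f(T)\ge T^{-C}$ for $T\ge2$. Thus $p_f(t_1)=T^{o(1)}$, which proves (a).

\subsection{Proof of part (b)}

Since $\alpha^*>1/\gamma$, there are $\eps>0$ and $t_n\to\infty$ with $h(t_n^\gamma)\le t_n^{-1-2\eps}$. Put $T_n:=t_n^{1+\eps}$. By (\ref{pruitt}), $\PP(M_{T_n}\le t_n^\gamma)\ge1/2$ for large $n$. The Markov property at $t_n$ gives
\[
p_{1+t^\gamma}(T_n)\ge\tfrac12\,p(t_n)=T_n^{-\delta/(1+\eps)+o(1)},\qquad
p_{1-t^\gamma}(t_n)\le2\,p(T_n)=t_n^{-\delta(1+\eps)+o(1)} .
\]
So neither boundary has survival exponent $\delta$. \qed

\end{document}
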